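# The collision spectrum of Λ-coalescents beyond the beta family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_{n,k}$ be the number of collisions of exactly $k$ blocks in a Λ-coalescent started with $n$ blocks. For coalescents without dust, Gnedin, Iksanov, Marynych and Möhle found the joint fluctuations of these counts when Λ is a beta distribution. We find them for every dust-free Λ for which the probability that a collision is binary stays away from 0 and 1. Regular variation is not needed. We deduce stable limits for all regularly varying dust-free coalescents of index in $[1,2)$, an independent Gaussian second-order term, and two conjectures of those authors. We also strengthen their three theorems on the joint law of the counts in the presence of dust.

## 1. Introduction and results

Let Λ be a nonzero finite measure on $(0,1)$ with total mass $|\Lambda|$, and put $\nu(dx)=x^{-2}\Lambda(dx)$. When there are $m$ blocks, a collision of $k$ blocks occurs at rate
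$$r_k(m)=\binom mk\int x^k(1-x)^{m-k}\,\nu(dx),\qquad 2\le k\le m,$$
and leaves $m-k+1$ blocks. Let $X_n=\sum_kX_{n,k}$ be the total number of collisions.

The coalescent has *dust* if $\int x\,\nu(dx)<\infty$, and is *simple* if $\nu$ is finite. It is *regularly varying with index* $\alpha$ if $\nu((x,1))\sim x^{-\alpha}\ell(1/x)$ as $x\to0$, with $\ell$ slowly varying.

### 1.1 Previous results

To my knowledge, the best previous results are the following.

* **The spectrum without dust.** [GIMM, Theorem 5.1] proves a joint stable limit for beta$(a,b)$-coalescents with $0<a\le1$. The authors suggest that it extends to the setting of [GY]. They also conjecture that for $a<1$ the moments of $X_{n,k}$ are close to those of a constant multiple of $X_n$.
* **The total without dust.** For $1<\alpha<2$, a stable limit for $X_n$ is known when $\nu((x,1))=cx^{-\alpha}(1+O(x^\zeta))$ with $\zeta>1-1/\alpha$ [DDS]; see also [GY]. For $\alpha=1$ it is known for the Bolthausen–Sznitman coalescent [DIMR] and for beta$(1,b)$-coalescents [GIMM14]. A law of large numbers holds for all coalescents that come down from infinity [DK].
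* **The spectrum with dust.** [GIMM] treats regular variation of index in $(0,1)$ (Theorem 4.2) and gamma-like measures (Theorem 4.3). For simple coalescents it proves finite-dimensional convergence (Theorem 2.1).

### 1.2 The main theorem

Put
$$\lambda(m)=\sum_kr_k(m),\quad \gamma(m)=\sum_k(k-1)r_k(m),\quad \psi(m)=\frac{\gamma(m)}m,\quad A(m)=\frac{\lambda(m)}{\psi(m)},\quad \pi_k(m)=\frac{r_k(m)}{\lambda(m)}.$$
Our hypothesis is
$$0<\liminf_{m\to\infty}\pi_2(m)\le\limsup_{m\to\infty}\pi_2(m)<1.\tag{H}$$
It holds whenever $\nu((x,1))\asymp x^{-\alpha}\ell(1/x)$ with $0<\alpha<2$, where $\asymp$ means that the ratio is bounded away from $0$ and $\infty$. Indeed, then $\nu([1/(Rm),1/m])\asymp\lambda(m)$ for large $R$, so both $\pi_2$ and $\pi_3$ are bounded below. For example, $\Lambda=\sum_{j\ge1}2^{-aj}\delta_{2^{-j}}$ with $0<a\le1$ satisfies (H), has no dust, and is not regularly varying.

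A *test function* is an eventually constant $f:\{2,3,\dots\}\to\mathbb R$. Write
$$X_n(f)=\sum_kf(k)X_{n,k},\qquad r_f=\sum_kf(k)r_k,\qquad \pi_f=r_f/\lambda.$$
The $X_n(f)$ are exactly the finite linear combinations of $X_n,X_{n,2},X_{n,3},\dots$, so statements about all $f$ describe joint laws. Sums over $m$ run through $2\le m\le n$.

For $s>0$ and $\theta\in\mathbb R$ define
$$Q(s)=\int\frac{s^2x^2}{1+s^2x^2}\,\nu(dx),\qquad u(s)=\int\frac{s^2x^3}{1+s^2x^2}\,\nu(dx),$$
$$\Psi(\theta,s)=\int\Big(e^{-i\theta sx}-1+\frac{i\theta sx}{1+s^2x^2}\Big)\nu(dx).$$
Let $b_n>0$ be any sequence such that
$$\sum_m\frac{Q(s_m)}{\gamma(m)}\asymp1,\qquad\text{where }s_m=s_{n,m}=\frac{A(m)}{b_n}.\tag{1}$$
When $\nu$ is infinite, one can make this sum equal to 1. Finally, set
$$a_n(f)=\sum_m\frac{r_f(m)}{\gamma(m)-m\,u(s_m)},\qquad v_n(f)=\sum_m\frac{\Psi(\pi_f(m),s_m)}{\gamma(m)}.$$

**Theorem 1.** *Assume (H) and that there is no dust. Then the denominators in $a_n(f)$ are positive for large $n$, and*
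$$a_n(1)\sim\sum_m\frac{\lambda(m)}{\gamma(m)}\asymp A(n),\qquad \sqrt{A(n)}=o(b_n),\qquad b_n=o(A(n)).$$
*For every test function $f$,*
$$\mathbb E\exp\Big(i\,\frac{X_n(f)-a_n(f)}{b_n}\Big)-e^{v_n(f)}\longrightarrow0.\tag{2}$$
*With this centring and scaling, the vectors $(X_n,X_{n,2},X_{n,3},\dots)$ are tight in $\mathbb R^\infty$. Every subsequential limit is infinitely divisible, and none of its coordinates is constant.*

### 1.3 Stable limits and the two conjectures

For a regularly varying coalescent of index $\alpha\in(0,2)$, put
$$p_k=\frac{\alpha\,\Gamma(k-\alpha)}{\Gamma(2-\alpha)\,k!},\qquad p_f=\sum_{k\ge2}f(k)p_k.$$
Let $\mathcal S_\alpha$ have characteristic function $\exp((i\theta)^\alpha)$ if $1<\alpha<2$, and $\exp(i\theta\log(i\theta))$ if $\alpha=1$. These are the stable variables of [GIMM].

**Theorem 2.** *Let the coalescent be dust-free and regularly varying with index $\alpha\in[1,2)$. Choose integers $\sigma_n$ with $\gamma(\sigma_n)\sim\psi(n)$ if $\alpha>1$, and with $\lambda(\sigma_n)\sim\psi(n)$ if $\alpha=1$. Put $b_n=A(n)/\sigma_n$ and*
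$$c_n(f)=\begin{cases}\displaystyle\sum_m\frac{r_f(m)}{\gamma(m)},&\alpha>1,\\[3mm]\displaystyle\sum_m\frac{r_f(m)}{\gamma(m)}\Big(1+\frac{\psi(\sigma_n)}{\psi(m)}\Big)-p_fb_n,&\alpha=1.\end{cases}$$

*(i) Jointly in $f$, $\;(X_n(f)-c_n(f))/b_n\Rightarrow p_f\,\mathcal S_\alpha$.*

*(ii) Suppose also that $(\pi_k(m)-p_k)\sqrt{A(m)}\to0$ for every $k$. This holds for all beta$(a,b)$-coalescents with $a\le1$. Then, jointly with (i),*
$$\Big(\frac{X_{n,k}-p_kX_n}{\sqrt{A(n)}}\Big)_{k\ge2}\Rightarrow(\mathcal G_k)_{k\ge2},$$
*where $\mathcal G$ is centred Gaussian with covariance $\delta_{jk}p_k-p_jp_k$ and is independent of $\mathcal S_\alpha$.*

Part (i) allows any $\ell$ and needs no remainder condition, so it is new even for $X_n$. For example, $\Lambda(dx)=(1+|\log x|)^\chi dx$ with $\chi>-1$ has 1-stable fluctuations of order $n(\log\log n)^\chi/(\log n)^{\chi+2}$.

Part (ii) is new even for beta-coalescents. The limit in [GIMM] is concentrated on a line, and (ii) gives the fluctuations in the other directions.

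**Corollary 3.** *Let $0<a<1$ and $\alpha=2-a$.*

*(i) If $\Lambda((0,x])=cx^a(1+o(x^{1-1/\alpha}))$ as $x\to0$, with $c>0$, then*
$$\Big(\frac{X_{n,k}-p_k(1-a)n}{(1-a)n^{1/\alpha}}\Big)_{k\ge2}\Rightarrow(p_k\mathcal S_\alpha)_{k\ge2}.$$

*(ii) For the beta$(a,b)$-coalescent, $k\ge2$ and $j\in\mathbb N$,*
$$\mathbb EX_{n,k}^j=p_k^j\,\mathbb EX_n^j\,\big(1+O(n^{-1}\log n)\big).$$

The theorem of [GY] assumes a relative remainder $O(x^\varsigma)$ with $\varsigma>1-a$, and $1-a>1-1/\alpha$. Thus (i) proves the extension suggested in [GIMM]. Part (ii) is a quantitative form of their moment conjecture.

### 1.4 Coalescents with dust

Use the Poisson construction. At each point $(t,x)$ of a Poisson process of intensity $dt\,\nu(dx)$, every block is marked independently with probability $x$, and the marked blocks merge. Let $S$ be the driftless subordinator that jumps by $|\log(1-x)|$ at each such point.

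**Theorem 4.** *Assume (H) and that there is dust. For every test function $f$,*
$$\frac1{\lambda(n)}\Big(X_n(f)-\int_0^\infty r_f(\lceil ne^{-S_t}\rceil)\,dt\Big)\to0\quad\text{in }L^1.$$
*Under regular variation with index $\alpha\in(0,1]$, it follows that $X_n(f)/\lambda(n)\to p_f\int_0^\infty e^{-\alpha S_t}dt$.*

**Theorem 5.** *Suppose that $\nu$ is infinite and that $\varphi(m)=2r_2(m)$ is slowly varying. Put $\mu_j=\int|\log(1-x)|^j\nu(dx)$ and assume $\mu_2<\infty$. Let $D_n=\sum_m\varphi(m)^2/m$ and $d_n^2=\lambda(n)+D_n$. For finitely supported $f$,*
$$\mathbb E\exp\Big(i\,\frac{X_n(f)-\mathbb EX_n(f)}{d_n}\Big)-\exp\Big(-\frac{V_n(f)}{2d_n^2}\Big)\to0,$$
*where*
$$V_n(f)=\frac{\lambda(n)}{\mu_1}\sum_k\frac{f(k)^2}k+\frac{\mu_2D_n}{\mu_1^3}\Big(\sum_k\frac{f(k)}k\Big)^2.$$

The gamma-like measures of [GIMM, Theorem 4.3] have $\varphi\to1$. They lie between two other regimes. If $\varphi\to0$, the counts are asymptotically independent. If $\varphi\to\infty$, their fluctuations are asymptotically multiples of one Gaussian variable.

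For simple coalescents with $\int|\log(1-x)|\,\nu(dx)<\infty$ and non-arithmetic jumps of $S$, [GIMM, Theorem 2.1] states that $(X_{n,k})_{k\ge2}$ converges weakly in $\mathbb R^\infty$ to a limit $(X_{\infty,k})_{k\ge2}$. In analogy with [ABT], we determine how many coordinates are approximated simultaneously.

**Theorem 6.** *Let $\nu$ be finite with a nonzero absolutely continuous part, and let $\int|\log(x(1-x))|\,\nu(dx)<\infty$. If $k_n=o(n)$, then*
$$d_{TV}\big((X_{n,k})_{k\le k_n},(X_{\infty,k})_{k\le k_n}\big)\to0.$$
*If $\nu((0,x))>0$ for all $x>0$, the condition $k_n=o(n)$ is also necessary. Both statements apply to all beta$(a,b)$-coalescents with $a>2$.*

The Kingman-like regime $\pi_2(m)\to1$ is not treated here.

**Methods.** Exponential martingales were used for $X_n$ in [DDS], and Lemma 9 is a variant of the averaging idea of [DK]. The linearisation in Section 6 follows an idea of [BG], and the coupling with $S$ comes from [GIM]. The main new device is the state-dependent truncation in $a_n(f)$. It replaces comparison with a fixed random walk, so the collision sizes need not converge in law. Karamata's theorems and Potter's bounds are used as in [BGT].

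## 2. Rates and occupation times

Constants $c,C>0$ may depend on Λ, on the test functions and on the bounds in (1), but not on $m$ or $n$. All rates vanish at $m=1$.

Inserting $1=x+(1-x)$ in the integral for $r_k(m-1)$ gives $m\,r_k(m-1)=(m-k)r_k(m)+(k+1)r_{k+1}(m)$. Hence for any $f$, with the convention $f(1)=0$,
$$m\big(r_f(m)-r_f(m-1)\big)=\sum_kk\big(f(k)-f(k-1)\big)r_k(m).\tag{3}$$
The choices $f(k)=1$ and $f(k)=k-1$ for $k\ge2$ give
$$\lambda(m)-\lambda(m-1)=\frac{2r_2(m)}m,\qquad \psi(m)-\psi(m-1)=\frac{\lambda(m)}{m(m-1)}.\tag{4}$$
So $\lambda,\psi,\gamma$ increase. Since $r_2\le\lambda\le\gamma$, we have $A(m)\le m$. For $m\ge3$ and every test function $f$, (3) and (4) give
$$\Big|\log\frac{F(m)}{F(m-1)}\Big|\le\frac Cm\quad(F=\lambda,\psi,\gamma,A),\qquad|\pi_f(m)-\pi_f(m-1)|\le\frac Cm.\tag{5}$$

Throughout, $B$ is binomial$(m,x)$. We have $\mathbb P(B\ge2)\asymp1\wedge m^2x^2$, $\;\mathbb E(B-1)_+=mx-1+(1-x)^m\asymp mx\wedge m^2x^2$, and $\mathbb EB(B-1)=m(m-1)x^2$. Therefore $\psi(m)\to\int x\,\nu(dx)$, and
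$$\lambda(m)\asymp Q(m),\qquad\gamma(m)\asymp\int(mx\wedge m^2x^2)\,\nu(dx),\qquad\sum_kk(k-1)r_k(m)=|\Lambda|m(m-1).\tag{6}$$
The functions $Q,u$ increase, while $Q(s)/s^2$ and $u(s)/s^2$ decrease. Also $u(s)\le Q(s)\le|\Lambda|s^2$ and $Q(s)\asymp\int(1\wedge s^2x^2)\,\nu(dx)$.

**Lemma 7.** *Under (H) there are $\delta\in(0,1)$ and $R_0>1$ such that*
$$Q(vs)\le Cv^\delta Q(s)\quad(v\le1,\ s>0),\qquad Q(vs)\le Cv^{2-\delta}Q(s)\quad(v,s\ge1),\tag{7}$$
$$A(m)\le C(m/n)^\delta A(n)\quad(m\le n),\qquad\sum_m\frac{\lambda(m)}{\gamma(m)}=\sum_m\frac{A(m)}m\asymp A(n),\tag{8}$$
$$\nu\big([1/(R_0s),R_0/s]\big)\ge Q(s)/2\quad(s\ge1).\tag{9}$$
*In particular, $Q$ and $A$ tend to infinity.*

*Proof.* Choose $\delta$ with $\delta\le2\pi_2(j)\le2-\delta$ for large $j$. By (4), $\lambda(m)/\lambda(n)=\prod_{m<j\le n}(1-2\pi_2(j)/j)$. This lies between $c(m/n)^{2-\delta}$ and $C(m/n)^\delta$. Together with (6) and $Q(s)\asymp s^2$ on $(0,2]$, this proves (7).

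By (4) again,
$$\frac1{A(n)}=\frac{\psi(m)}{\lambda(n)}+\sum_{m<j\le n}\frac{\lambda(j)}{\lambda(n)j(j-1)}\le C\Big(\frac mn\Big)^\delta\Big(\frac1{A(m)}+\frac1m\Big).$$
Since $A(m)\le m$, the first part of (8) follows. It gives the upper bound in the second part, and (5) gives the lower bound.

The region $x<1/(Rs)$ contributes at most $2R^{-2}Q(Rs)$ to $Q(s)$, and the region $x>R/s$ at most $2Q(s/R)$. Both bounds are at most $CR^{-\delta}Q(s)$, which proves (9). ∎

Let $N_t$ be the number of blocks at time $t$, and let $T$ be the absorption time. The process $N_t+\int_0^t\gamma(N_s)ds$ is a martingale. Starting it at the first entrance to $[1,y]$ gives, for every Λ,
$$\mathbb E\int_0^T\gamma(N_t)\mathbf 1_{\{N_t\le y\}}dt\le y.\tag{10}$$
Call a positive function $W$ on $\{2,\dots,n\}$ *tame* if $W(m)\le CW(m')$ whenever $1/2\le m/m'\le2$, uniformly in $n$. Apply (10) on each interval $(2^{-j-1}n,2^{-j}n]$ and use that $\gamma$ is tame. For tame $W$ and $0\le y<z$ this gives
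$$\mathbb E\int_0^TW(N_t)\mathbf 1_{\{y<N_t\le z\}}dt\le C\sum_{y/2<m\le2z}\frac{W(m)}{\gamma(m)}.\tag{11}$$

## 3. Proof of Theorem 1

There is no dust, so $\psi(m)\to\infty$. Put
$$q_m=\frac{Q(s_m)}{\gamma(m)},\qquad W(m)=Q(s_m)+\frac{\lambda(m)}{A(n)}.$$
The function $W$ is tame, and $\sum_mW(m)/\gamma(m)=O(1)$ by (1) and (8).

### 3.1 The relevant scales

**Lemma 8.** *As $n\to\infty$:*

*(a) $Q(s_m)\le C\psi(m)$ for all $m\le n$, and $A(n)=o(b_n^2)$.*

*(b) For fixed $R$, both $\sum_{m:s_m\le R}s_m/\gamma(m)$ and $\sum_{m:s_m\le R}q_m$ tend to 0. Moreover $s_n=A(n)/b_n\to\infty$.*

*(c) $\max_{m\le n}u(s_m)/\psi(m)\to0$.*

*(d) The index $m_n=\min\{m:s_m\ge1\}$ tends to infinity, and*
$$\sum_{m\le2m_n}\frac{W(m)}{\gamma(m)}\to0,\qquad\sum_{m>m_n/4}\frac1{\gamma(m)}\to0.$$

*Proof.* (a) By tameness, $Q(s_m)/\psi(m)\le C\sum_{m/2<j\le m}q_j\le C$.

For the second claim put $l=\lceil\sqrt{A(n)}\rceil$ and $y=\lceil2A(n)\rceil\le3l^2$. Write $\psi(n)=\psi(l)+\sum_{l<j\le n}\lambda(j)/(j(j-1))$ and split the sum at $y$. By (6) and (7),
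$$\psi(n)\le\frac{\lambda(l)}{A(l)}+C\lambda(l)\,l^{\delta-2}y^{1-\delta}+\frac{\lambda(n)}y\le\lambda(l)\Big(\frac1{A(l)}+Cl^{-\delta}\Big)+\frac{\psi(n)}2.$$
Thus $Q(s_n)\le C\psi(n)=o(Q(l))$. Since $Q(s)\ge(1\wedge s^2/l^2)Q(l)$, we get $s_n=o(l)$, which is the claim. In particular $b_n\to\infty$, so $s_m\to0$ for fixed $m$.

(b) Apply (8) up to the largest $m$ with $s_m\le R$. This gives $\sum_{m:s_m\le R}s_m/m\le CR$. Hence, for every fixed $m_0$,
$$\sum_{m:s_m\le R}\frac{s_m}{m\psi(m)}\le o(1)+\frac{CR}{\psi(m_0)}.$$
Letting $m_0\to\infty$ proves the first limit. The second follows from $Q(s)\le|\Lambda|Rs$ for $s\le R$. Since $s_m\le Cs_n$, condition (1) now forces $s_n\to\infty$.

(c) For $\varepsilon>0$ we have $u(s_m)\le\varepsilon Q(s_m)+\nu((\varepsilon,1))$. By (a) and $\psi\to\infty$, the ratio is at most $C\varepsilon$ for $m\ge m_0(\varepsilon)$. For each smaller $m$ it tends to 0.

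(d) We have $m_n\to\infty$ because $s_m\to0$ for fixed $m$. By (5), $s_m\le C$ for $m\le2m_n$. By (b) and (8), the first sum is therefore at most $o(1)+C/s_n$.

For $m\ge Rm_n$, (8) gives $s_m\ge cR^\delta$. So the second sum is at most
$$\frac{C\log(4R)}{\psi(\lceil m_n/4\rceil)}+\frac{\sum_mq_m}{Q(cR^\delta)}.$$
Let $n\to\infty$ and then $R\to\infty$. ∎

Lemma 8 and (8) prove the assertions of Theorem 1 about $a_n$ and $b_n$.

### 3.2 Averaging

**Lemma 9.** *Let complex functions $w_n$ satisfy $|w_n(m)|\le CW(m)$ and*
$$|w_n(m)-w_n(m')|\le C(1-m'/m)^{\delta/2}W(m)\qquad(m/2\le m'\le m).$$
*Then $\int_0^Tw_n(N_t)dt-\sum_mw_n(m)/\gamma(m)\to0$ in $L^1$. The same holds if a term that is $o(W(m))$, uniformly in $m$, is added to the integrand.*

*Proof.* Let $\tau_y=\inf\{t:N_t\le y\}$. By (11) and Lemma 8(d), $\varepsilon_n:=|\Lambda|\,\mathbb E\tau_{m_n/2}\to0$. Let $J$ be the largest relative decrement $(k-1)/m$ among the collisions up to and including time $\tau_{m_n/2}$. Bounding $J^2$ by the sum of the squared relative decrements and using (6) gives $\mathbb EJ^2\le\varepsilon_n$.

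For $m_n/2\le y<z\le n$, put $\Gamma(y,z]=\int_{\tau_z}^{\tau_y}\gamma(N_t)dt$. By (6), the martingale increment $N_{\tau_z}-N_{\tau_y}-\Gamma(y,z]$ has second moment at most $z^2\varepsilon_n$. Also $0\le y-N_{\tau_y}\le yJ$, and likewise for $z$. Hence
$$\mathbb E\big|\Gamma(y,z]-(z-y)\big|\le3z\sqrt{\varepsilon_n}.$$

Fix $\eta\in(0,1/2)$ and let $I_j=((1-\eta)^{j+1}n,(1-\eta)^jn]$. Consider the intervals whose right endpoint is at least $m_n$. Uniformly over these, $\Gamma(I_j)$ divided by the number of integers in $I_j$ tends to 1 in $L^1$. The oscillation of $w_n/\gamma$ on $I_j$ is at most $C\eta^{\delta/2}\min_{I_j}W/\gamma$. So these intervals contribute an $L^1$ error of at most
$$\big(C\eta^{\delta/2}+o(1)\big)\sum_mW(m)/\gamma(m).$$
The other intervals contribute $o(1)$, by (11) and Lemma 8(d). Now let $\eta\to0$. The last assertion follows from (11). ∎

We also need the continuity of $\Psi$. If $\theta,\theta',\eta$ are bounded and $|\theta-\theta'|+|\log(s'/s)|\le\eta$, then
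$$|\Psi(\theta,s)|\le CQ(s),\qquad|\Psi(\theta,s)-\Psi(\theta',s')|\le C\eta^{\delta/2}Q(s).\tag{12}$$
Indeed, $F(\theta,y)=e^{-i\theta y}-1+i\theta y/(1+y^2)$ satisfies $|F|\le C(1\wedge y^2)$ and $|\partial_\theta F|+|y\partial_yF|\le Cy^2$. The two integrands therefore differ by at most $C(1\wedge\eta s^2x^2)$. This integrates to at most $CQ(\sqrt\eta\,s)$, and (7) applies.

### 3.3 Linearisation

Fix $f$ and put
$$\theta_m=\frac{\pi_f(m)}{1-u(s_m)/\psi(m)},\qquad g(m)=\frac{r_f(m)}{\gamma(m)-mu(s_m)}=\theta_m\frac{A(m)}m.$$
By Lemma 8(c), $\theta_m-\pi_f(m)\to0$ uniformly in $m$. Since $|\log(u(s)/u(s'))|\le2|\log(s/s')|$, (5) gives
$$|g(m)|\le CA(m)/m,\qquad|g(m)-g(m-1)|\le CA(m)/m^2.\tag{13}$$
To a collision of $k$ out of $m$ blocks attach the numbers
$$\xi(m,k)=\frac{f(k)-(k-1)g(m)}{b_n},\qquad\rho(m,k)=\frac1{b_n}\sum_{j=m-k+2}^m\big(g(m)-g(j)\big).$$
The sets $\{m-k+2,\dots,m\}$ of the successive collisions partition $\{2,\dots,n\}$. Hence
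$$\frac{X_n(f)-a_n(f)}{b_n}=\sum_{\text{collisions}}(\xi+\rho).\tag{14}$$

We have
$$|\rho(m,k)|\le Cs_m\frac{k(k-1)}{m(m-1)}.$$
For $k\le m/2$ this follows from the second bound in (13). For $k>m/2$ it follows from the first bound and (8). By Jensen's inequality,
$$\sum_kr_k(m)\big(1\wedge|\rho(m,k)|\big)\le\int(1\wedge Cs_mx^2)\,\nu(dx)\le CQ(\sqrt{s_m}).$$
The right side is tame. So (11) and (7) give, for $R\ge1$,
$$\mathbb E\sum_{\text{collisions}}(1\wedge|\rho|)\le CR^{-\delta/2}\sum_mq_m+C\sum_{m:s_m\le R}\frac{s_m}{\gamma(m)}.$$
Let $n\to\infty$, using Lemma 8(b), and then $R\to\infty$. We conclude that $\sum\rho\to0$ in probability.

### 3.4 The characteristic function

Put $w(m)=\sum_kr_k(m)(e^{i\xi(m,k)}-1)$. We claim that
$$|w(m)-\Psi(\theta_m,s_m)|\le C\lambda(m)/b_n^2.\tag{15}$$
Let $\omega(y)=e^{iy}-1-iy$ and $t=g(m)/b_n$. Then
$$mt=\theta_ms_m,\qquad|t|\le C/b_n,\qquad|t|\gamma(m)\le C\lambda(m)/b_n.$$
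By the definition of $g$, we have $\sum_kr_k(m)\xi(m,k)=-\theta_ms_mu(s_m)$. Also
$$\Psi(\theta,s)=\int\omega(-\theta sx)\,\nu(dx)-i\theta s\,u(s).\tag{16}$$
The linear terms cancel, leaving
$$w(m)-\Psi(\theta_m,s_m)=\sum_kr_k(m)\,\omega(\xi(m,k))-\int\omega(-tmx)\,\nu(dx).$$

Now $\xi(m,k)=-tk+O(1/b_n)$ and $|\omega(y+d)-\omega(y)|\le|yd|+d^2/2$. So replacing $\xi(m,k)$ by $-tk$ changes the sum by at most $C\lambda(m)/b_n^2$. Next,
$$\big|\mathbb E[\omega(-tB);B\ge2]-\omega(-tmx)\big|\le2t^2(mx\wedge m^2x^2).$$
For $mx\ge1$, expand to second order at $\mathbb EB=mx$, and use $\operatorname{Var}B\le mx$ and $\mathbb P(B=1)\le mx$. For $mx<1$, bound the two terms separately, using $|\omega(y)|\le y^2/2$ and $B^2\le2B(B-1)$ on $\{B\ge2\}$. By (6), integrating against $\nu$ gives at most $Ct^2\gamma(m)\le C\lambda(m)/b_n^2$. This proves (15).

By (12), (15) and $A(n)=o(b_n^2)$,
$$w(m)=\Psi(\pi_f(m),s_m)+o(W(m))$$
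uniformly in $m$. By (5) and (12), Lemma 9 applies. Writing $L_t=\int_0^tw(N_s)ds$, we get $L_T-v_n(f)\to0$ in $L^1$. Moreover, $v_n(f)$ is bounded.

Let $U_t$ be the sum of $\xi$ over the collisions up to time $t$. By the definition of $w$, the process $\exp(iU_t-L_t)$ is a local martingale, and $\operatorname{Re}L_t$ is nonincreasing. Fix $K>1+\sup_n|v_n(f)|$ and stop at $T'=T\wedge\inf\{t:\operatorname{Re}L_t\le-K\}$. The stopped process is bounded by $e^K$, and $\mathbb P(T'<T)\to0$. Therefore
$$1=\mathbb E\exp(iU_{T'}-L_{T'})=e^{-v_n(f)}\,\mathbb Ee^{iU_T}+o(1).$$
Together with (14), this proves (2).

### 3.5 Tightness and non-degeneracy

By (12), $|v_n(\varepsilon f)|\le C|\varepsilon|^{\delta/2}$ for $|\varepsilon|\le1$. With (2) and the truncation inequality for characteristic functions, this gives tightness.

The map $f\mapsto\pi_f(m)$ is linear. So $v_n$ is a Lévy–Khintchine exponent on every finite-dimensional space of test functions, and all subsequential limits are infinitely divisible.

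Taking $s=m$ in (9) shows that $\liminf_m\pi_k(m)>0$ for every $k$. Let $f=1$ or $f=\mathbf 1_{\{k\}}$, and let $\varepsilon=1/R_0$. Taking $s=s_m$ in (9) gives, for large $n$,
$$-\operatorname{Re}v_n(\varepsilon f)=\sum_m\frac1{\gamma(m)}\int\big(1-\cos(\varepsilon\pi_f(m)s_mx)\big)\nu(dx)\ge c\sum_{m:s_m\ge1}q_m.$$
This is bounded away from 0 by (1) and Lemma 8(b). Hence no coordinate of a limit is constant. ∎

## 4. Proofs of Theorem 2 and Corollary 3

We use [DK, Lemma 2]. Under regular variation with index $\alpha\in(0,2)$, it states that $\lambda(m)\sim\Gamma(2-\alpha)m^\alpha\ell(m)$ and $\pi_k(m)\to p_k$. Without dust, it also gives $\gamma(m)\sim\lambda(m)/(\alpha-1)$ if $\alpha>1$, and that $\psi$ is slowly varying if $\alpha=1$.

Since $\sum_kp_k=1$, we have $\pi_f(m)\to p_f$. Condition (H) holds because $p_2=\alpha/2$. In both dust-free cases $A$ is regularly varying with index 1.

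### Proof of Theorem 2(i)

Write $\sigma=\sigma_n$, so that $\sigma\to\infty$, $s_m=\sigma A(m)/A(n)$ and $Q(\sigma)\asymp\psi(n)$. If $m/n\to y\in(0,1]$, then
$$s_m\sim y\sigma,\qquad\gamma(m)\sim y^\alpha n\psi(n).\tag{17}$$
For small $\varepsilon>0$ and bounded $v$, Potter's bounds give
$$s_m\le C\sigma(m/n)^{1-\varepsilon},\qquad\gamma(m)\ge c(m/n)^{\alpha+\varepsilon}n\psi(n),\qquad Q(v\sigma)\le Cv^{\alpha-\varepsilon}Q(\sigma).\tag{18}$$
When $v\sigma\le1$, the last bound follows from $Q(s)\le|\Lambda|s^2$. Hence $q_m\le Cn^{-1}(m/n)^{-1/2}$, and $q_m\asymp1/n$ for $m>n/2$. So $b_n$ satisfies (1).

Put $\kappa(z)=\int(e^{-zx}-1+zx)\,\nu(dx)$ and $\bar a_n=\sum_mr_f(m)/\gamma(m)$. Directly from the definitions,
$$a_n(f)-\bar a_n=b_n\sum_m\frac{\theta_ms_mu(s_m)}{\gamma(m)}.$$
Replacing $\theta_m$ by $\pi_f(m)$ changes the last sum by at most
$$C\sum_m\frac{s_mu(s_m)^2}{\psi(m)\gamma(m)}.\tag{19}$$
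We check that (19) tends to 0. By (6), $su(s)\le C\gamma(\lceil s\rceil)$ for $s\ge2$.

* If $\alpha>1$, then $su(s)\le CQ(s)$ for all $s>0$. So (19) tends to 0 by (1) and Lemma 8(c).
* If $\alpha=1$, then $u(s_m)\le C\psi(\sigma)$. By Karamata's theorem, (19) is at most $C\sigma\psi(\sigma)^2/\psi(n)^2=\sigma^{-1+o(1)}$.

Thus (2) and (16) give
$$\mathbb E\exp\Big(i\,\frac{X_n(f)-\bar a_n}{b_n}\Big)=\exp\Big(\sum_m\frac{\kappa(i\pi_f(m)s_m)}{\gamma(m)}\Big)+o(1).\tag{20}$$

The image of $\nu/\nu((1/\sigma,1))$ under $x\mapsto z=\sigma x$ converges vaguely on $(0,\infty)$ to $\alpha z^{-\alpha-1}dz$. By Karamata's theorem, $z^2\wedge z^\beta$ is uniformly integrable with respect to these measures whenever $0<\beta<\alpha$.

*Case $\alpha>1$.* Taking $\beta=1$ gives $\kappa(i\theta\sigma)/\gamma(\sigma)\to(i\theta)^\alpha$, locally uniformly in $\theta$. The $m$th term in (20) is $O(q_m)$. By (17) and dominated convergence, the sum tends to
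$$\int_0^1(ip_fy)^\alpha y^{-\alpha}dy=(ip_f)^\alpha.$$

*Case $\alpha=1$.* We have
$$\kappa(i\theta\sigma)-i\theta\gamma(\sigma)=\int\big[e^{-i\theta\sigma x}-1+i\theta\big(1-(1-x)^\sigma\big)\big]\nu(dx).$$
For bounded $\theta$, the integrand is at most $C|\theta|^{1-\varepsilon}(z^2\wedge z^{1-\varepsilon})$ in modulus. So the left side divided by $\lambda(\sigma)$ is $O(|\theta|^{1-\varepsilon})$. It converges locally uniformly to
$$\int_0^\infty\big[e^{-i\theta z}-1+i\theta(1-e^{-z})\big]\frac{dz}{z^2}=i\theta\log(i\theta).$$
Take $\theta=\pi_f(m)s_m/\sigma$. By (17), (18) and dominated convergence,
$$\sum_m\frac{\kappa(i\pi_f(m)s_m)}{\gamma(m)}-\frac i{b_n}\sum_m\frac{r_f(m)\psi(\sigma)}{\gamma(m)\psi(m)}\to\int_0^1ip_f\log(ip_fy)\,dy=ip_f\log(ip_f)-ip_f.$$

In both cases $\mathbb E\exp(i(X_n(f)-c_n(f))/b_n)\to\mathbb Ee^{ip_f\mathcal S_\alpha}$. Since $X_n(f)$, $c_n(f)$ and $p_f$ are linear in $f$, this proves (i). ∎

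### Proof of Theorem 2(ii)

Let $h$ be another test function, and put $\xi'(m,k)=(h(k)-\pi_h(m))/\sqrt{A(n)}$. Then
$$\frac{X_n(h)-p_hX_n}{\sqrt{A(n)}}=\sum_{\text{collisions}}\xi'+\frac1{\sqrt{A(n)}}\sum_{\text{collisions}}(\pi_h(m)-p_h).$$
Apart from finitely many $m$, we have $|\pi_h(m)-p_h|\le\varepsilon/\sqrt{A(m)}$. Each state is left at most once. So (11) and (8) bound the last term in $L^1$ by $C\varepsilon+o(1)$, and it is negligible.

Repeat Section 3.4 with $\xi+\xi'$ in place of $\xi$, using
$$e^{i(\xi+\xi')}-1=(e^{i\xi}-1)+(e^{i\xi'}-1)+(e^{i\xi}-1)(e^{i\xi'}-1).$$
We have $\sum_kr_k(m)\xi'(m,k)=0$ and $\sum_kr_k(m)|\xi(m,k)|\le C\lambda(m)/b_n$. So $w(m)$ changes by
$$-\frac{\lambda(m)}{2A(n)}\big(\pi_{h^2}(m)-\pi_h(m)^2\big)+O\Big(\frac{\lambda(m)}{A(n)^{3/2}}+\frac{\lambda(m)}{b_n\sqrt{A(n)}}\Big).$$
The error is $o(W(m))$, and Lemma 9 applies to the main term. Since $\sum_mA(m)/m\sim A(n)$, the exponent changes by $-\frac12(p_{h^2}-p_h^2)+o(1)$. The limiting joint characteristic function therefore factorises as claimed.

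For beta$(a,b)$, the rate $r_k(m)$ is a constant multiple of
$$\frac{\Gamma(m+1)\Gamma(m-k+b)}{\Gamma(m-k+1)\Gamma(m+a+b-2)}=m^{\alpha}(1+O(1/m)),\qquad\alpha=2-a.$$
Summing the first identity in (4) gives
$$\pi_k(m)-p_k=O(1/m)\quad(a<1),\qquad\pi_k(m)-p_k=O(m^{-1}\log m)\quad(a=1).\tag{21}$$
As $A(m)\le m$, the hypothesis of (ii) holds. ∎

### Proof of Corollary 3

(i) Put $\zeta=1-1/\alpha$, so that $0<\zeta<\alpha-1$. The coalescent is regularly varying with index $\alpha$. Integration by parts in $\int x^{k-2}(1-x)^{m-k}\Lambda(dx)$ gives $r_k(m)=C_km^\alpha(1+o(m^{-\zeta}))$.

Summing (4) gives expansions of $\lambda$ and $\psi$ with the same relative error. Thus $r_k(m)/\gamma(m)=(\alpha-1)p_k+o(m^{-\zeta})$, and
$$c_n(\mathbf 1_{\{k\}})=(\alpha-1)p_kn+o(n^{1/\alpha}).$$
Also $\sigma_n\sim n^\zeta$ and $b_n\sim(\alpha-1)n^{1/\alpha}$. Apply Theorem 2(i).

(ii) Let $\beta_n=\sum_m|\pi_k(m)-p_k|$, which is $O(\log n)$ by (21). Since $\mathbb EX_n^j\asymp n^j$ by Theorem 1, it suffices to prove
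$$|\mathbb EX_{n,k}^j-p_k^j\,\mathbb EX_n^j|\le C_jn^{j-1}(1+\beta_n).\tag{22}$$
Suppose the $l$th collision merges $K_l$ out of $M_l$ blocks. Put $\Delta_l=\mathbf 1_{\{K_l=k\}}-\pi_k(M_l)$ for $l\le X_n$, and $\Delta_l=0$ afterwards. These are martingale differences. Their sum $Z$ satisfies $\mathbb EZ=0$, $\mathbb EZ^2\le n$ and $|X_{n,k}-p_kX_n-Z|\le\beta_n\le n$. This proves (22) for $j=1$. For $j\ge2$, a second-order Taylor expansion reduces (22) to
$$|\mathbb E[X_n^{j-1}Z]|\le C_jn^{j-1}.$$

Deleting one leaf from a coalescent tree removes at most one collision. So $X_m$ and $X_{m'}$ can be coupled to differ by at most $|m-m'|$. Condition on the first $l-1$ collisions, on the event $\{l\le X_n\}$, and let $\phi(r)$ be the conditional mean of $X_n^{j-1}$ given $K_l=r$. The coupling gives $|\phi(r)-\phi(2)|\le(j-1)n^{j-2}(r-2)$. Since $\Delta_l$ is conditionally centred and bounded by 1,
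$$|\mathbb E[X_n^{j-1}\Delta_l]|\le(j-1)n^{j-2}\,\mathbb E[K_l-2;\ l\le X_n].$$
Sum over $l$ and use $\sum_l(K_l-1)=n-1$. ∎

## 5. Proof of Theorem 4

Let $\Phi(z)=\int(1-(1-x)^z)\,\nu(dx)$ be the Laplace exponent of $S$.

With dust we have $\psi\asymp1$, so (8) and (11) give $\mathbb EX_n\le C\lambda(n)$. The compensated sum $X_n(f)-\int_0^\infty r_f(N_t)dt$ therefore has second moment $O(\lambda(n))$. It is negligible on the scale $\lambda(n)$.

Given $S$, the number of leaves not marked by time $t$ is binomial$(n,e^{-S_t})$. The number of other blocks is at most the number of Poisson points that have marked some leaf for the first time. This has mean at most $t\Phi(n)=o(n)$. Hence $N_t/n\to e^{-S_t}$ in probability.

By (3), (6) and (7),
$$|r_f(m)-r_f(m')|\le C\lambda(n)\big(|m-m'|/n\big)^\delta\qquad(1\le m,m'\le n).$$
So $\mathbb E|r_f(N_t)-r_f(\lceil ne^{-S_t}\rceil)|/\lambda(n)\to0$ for each $t$.

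Two given leaves merge at rate $|\Lambda|$, so $\mathbb E(N_t-1)\le ne^{-|\Lambda|t}$. Also $\mathbb Ee^{-S_t}=e^{-t\Phi(1)}$. The preceding ratio is therefore at most $Ce^{-ct}$, and dominated convergence proves the first assertion.

Under regular variation, $r_f(\lceil ny\rceil)/\lambda(n)$ tends to $p_fy^\alpha$ and is bounded by $Cy^\delta$ for $0<y\le1$. This proves the second assertion. ∎

## 6. Proof of Theorem 5

**Step 1: reduction to the subordinator.** By (4), $\lambda(n)=\sum_m\varphi(m)/m$ is slowly varying, and it tends to infinity because $\nu$ is infinite. Since $\nu((x,1))\le2Q(1/x)$, we get $\int x^{1/4}\nu(dx)<\infty$. So there is dust, $\mu_1<\infty$, and $\Phi(j)\le Cj^{1/4}$.

Throw $n$ independent standard exponential points on the half-line. Let $K_{n,k}$ count the gaps $(S_{t-},S_t)$ containing exactly $k$ of them. For infinite $\nu$ with dust, [GIMM, Lemma 4.1] gives a coupling such that, for all $k\ge2$,
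$$\mathbb E|X_{n,k}-K_{n,k}|\le C_k\sum_{j\le n}(\Phi(j)/j)^2.$$
Here the right side is bounded in $n$.

Put $K_j(f)=\sum_kf(k)K_{j,k}$. With $j$ points, the mean number of occupied gaps is at most
$$\mathbb E\sum_{(t,x)}(jxe^{-S_{t-}})^{1/4}\le Cj^{1/4}.$$
The $j$th point changes $K_{j-1}(f)$ only if it falls in a gap with boundedly many points. By exchangeability, $\mathbb E|K_j(f)-K_{j-1}(f)|\le Cj^{-3/4}$. So replacing $n$ by an independent Poisson$(n)$ variable changes $K_n(f)$ by $O(n^{-1/4})$ in $L^1$.

It therefore suffices to treat $Z=\sum_{(t,x)}f(P_t)$, with $f(0)=f(1)=0$. Here $Y_t=\log n-S_t$, and given $S$ the $P_t$ are independent Poisson variables with means $xe^{Y_{t-}}$.

**Step 2: the rates.** For $k\ge2$ put
$$w_k(y)=\int e^{-xe^y}\frac{(xe^y)^k}{k!}\,\nu(dx),\qquad p=2w_2,\qquad w=\sum_kf(k)w_k.$$
Karamata's Tauberian theorem gives $\Lambda((0,x])\sim x^2\varphi(\lfloor1/x\rfloor)/2$. It follows that $kw_k(y)\sim p(y)\sim\varphi(\lfloor e^y\rfloor)$ as $y\to\infty$.

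Since $w_k'=kw_k-(k+1)w_{k+1}$, every derivative of $w_k$ of positive order is $o(p)$ at $+\infty$. At $-\infty$, $w_k$ and its derivatives are $O(e^{2y})$. By slow variation and $d_n\to\infty$,
$$\int_{-\infty}^{\log n}p\sim\lambda(n),\qquad\int_{-\infty}^{\log n}p^2=D_n+o(d_n^2),\qquad\sup_{y\le\log n+1}(p+p^2)(y)=o(d_n^2).\tag{23}$$

**Step 3: linearisation.** Write $\|F\|=\|F\|_2+\|F'\|_2$ and $\|F\|_*=\sum_{j=1}^3\|F^{(j)}\|_2$. Let $F_n$ be smooth functions that vanish near $+\infty$ and, with their derivatives, are $O(e^{2y})$ at $-\infty$. We claim that if $\|F_n\|_2=O(1)$ and $\|F_n\|_*\to0$, then
$$\int_0^\infty F_n(Y_t)dt-\mathbb E\int_0^\infty F_n(Y_t)dt+\frac1{\mu_1}\int_0^\infty F_n(Y_{t-})\,d(S_t-\mu_1t)\to0\quad\text{in }L^2.\tag{24}$$

Near $\theta=0$ we have $\Phi(i\theta)=i\mu_1\theta+O(\theta^2)$. Also $\operatorname{Re}\Phi(i\theta)>0$ for $\theta\ne0$, and for $|\theta|\ge1$,
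$$\operatorname{Re}\Phi(i\theta)\ge c\theta^2\Lambda\big((0,1/(2|\theta|)]\big)\ge c/|\theta|.$$
Hence
$$\Big|\frac{i\theta}{\Phi(i\theta)}-\frac1{\mu_1}\Big|\le C(|\theta|+\theta^2).$$

Let $H_n(y)=\mathbb E\int_0^\infty F_n(y-S_t)dt$. The Fourier transform of $H_n'$ is $i\theta\widehat F_n(\theta)/\Phi(i\theta)$. To justify this, insert a factor $e^{-qt}$, which replaces the denominator by $q+\Phi(i\theta)$, and let $q\downarrow0$ using $|q+\Phi(i\theta)|\ge|\Phi(i\theta)|$. Plancherel's theorem now gives
$$\|H_n'-F_n/\mu_1\|\le C\|F_n\|_*.$$
Put $G_v(y)=H_n(y)-H_n(y-v)-vF_n(y)/\mu_1$. Writing the increment of $H_n$ as an integral of $H_n'$, we obtain
$$\|G_v\|\le Cv\big(\|F_n\|_*+\min(v\|F_n\|_*,\|F_n\|)\big).$$

The process $H_n(Y_t)+\int_0^tF_n(Y_s)ds$ is a martingale, and $H_n(-\infty)=0$. So the left side of (24) is the compensated sum of $-G_{\Delta S_t}(Y_{t-})$.

The expected time that $S$ spends in a unit interval is uniformly bounded. Also $\sup_{[j,j+1]}G^2\le C\int_j^{j+1}(G^2+G'^2)$. Hence $\mathbb E\int G(Y_t)^2dt\le C\|G\|^2$, and the second moment in (24) is at most
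$$C\int\|G_{|\log(1-x)|}\|^2\,\nu(dx).$$
This tends to 0 by dominated convergence, because $\mu_2<\infty$. The claim is proved.

**Step 4: the central limit theorem.** Let $\chi_n$ be a translate of a fixed smooth cutoff, equal to 1 up to $\log n$ and to 0 beyond $\log n+1$. By Step 2, (24) applies to $F_n=w\chi_n/d_n$. So, up to $o(1)$ in $L^2$, the variable $(Z-\mathbb EZ)/d_n$ is the compensated sum of the jumps
$$d_n^{-1}\big(f(P_t)-w(Y_{t-})\Delta S_t/\mu_1\big).$$
Its predictable quadratic variation is $d_n^{-2}\int_0^\infty\vartheta(Y_t)dt$, where $\vartheta(y)=O(e^{2y})$ at $-\infty$ and, at $+\infty$,
$$\vartheta=p\sum_k\frac{f(k)^2}k+\frac{\mu_2}{\mu_1^2}\,p^2\Big(\sum_k\frac{f(k)}k\Big)^2+o(p+p^2).$$
The cross term is $o(p)$ because $\int|\log(1-x)|\,\mathbb E|f(\mathrm{Poisson}(xe^y))|\,\nu(dx)\to0$ by dominated convergence.

For $j=1,2$, the functions $F_n=p^j\chi_n/d_n^2$ satisfy $\|F_n\|_2+\|F_n\|_*\to0$, by Step 2. So (24) shows that the variance of $d_n^{-2}\int p(Y_t)^jdt$ tends to 0. By Blackwell's renewal theorem, the expected time that $S$ spends in $[y,y+1)$ tends to $1/\mu_1$. With slow variation and (23), this gives
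$$\mathbb E\int_0^\infty p(Y_t)^jdt=\frac1{\mu_1}\int_{-\infty}^{\log n}p^j+o(d_n^2).$$
The quadratic variation is therefore $V_n(f)/d_n^2+o(1)$ in probability.

Fix $\varepsilon>0$. By (23), for large $n$ a jump exceeding $\varepsilon$ in modulus requires $\Delta S_t>R_n$, where $R_n\to\infty$. Such a jump is at most $C|w(Y_{t-})|\Delta S_t/d_n$. The expected Lindeberg sum is thus at most
$$C\int_{\{|\log(1-x)|>R_n\}}\log^2(1-x)\,\nu(dx)\to0.$$
The martingale central limit theorem, applied along subsequences on which $V_n(f)/d_n^2$ converges, finishes the proof. ∎

## 7. Proof of Theorem 6

Rescale time so that $\nu$ is a probability measure.

**Step 1: unlikely collisions.** By (10), the expected time spent in any interval $(y,2y]$ with $y\ge1$ is bounded. Also
$$\mathbb P(B\le k)\le(k+1)\,\mathbb E\frac1{B+1}\le\frac{2k}{mx}.$$
Sum over dyadic intervals. From any initial state, the expected number of collisions of size at most $k$ at states above $y$ is at most
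$$C\int\log\Big(1+\frac k{yx}\Big)\nu(dx).\tag{25}$$
This tends to 0 as $k/y\to0$.

The same bound, with $1-x$ in place of $x$, applies to collisions leaving at most $k$ blocks. So for each $\varepsilon>0$ there is $R$, independent of $n$, such that the process started from any $n'>n$ visits $(n,Rn]$ with probability at least $1-\varepsilon$.

**Step 2: smoothing.** Start from $m$ blocks. Let $M_j^m$ be the number of blocks after $j$ Poisson points, and let $\Sigma_j$ be the value of $S$ at that time. If $c_0>0$ is the mass of the absolutely continuous part of $\nu$, we claim that
$$\limsup_{m\to\infty}d_{TV}\big(M_j^m,\lfloor me^{-\Sigma_j}\rfloor\big)\le(1-c_0)^j.\tag{26}$$

Given the first $j$ points, the number of unmarked leaves is binomial$(m,e^{-\Sigma_j})$. With probability tending to 1, every point marks a new leaf. On that event the other blocks follow an autonomous rule: at each point the marked ones are removed and one block is added. Let $J\le j$ be the count produced by this rule. Given the points, $J$ is independent of the binomial variable and its law does not depend on $m$.

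Discard the event, of probability $(1-c_0)^j$, that no point comes from the absolutely continuous part. For each value of $J$, the remaining sub-probability law of $e^{-\Sigma_j}$ has a density $h$.

The mixture $\int h(z)\,\mathrm{Bin}(m,z)\,dz$, shifted by any fixed integer, is within $o(1)$ in total variation of the law of $\lfloor mz\rfloor$ under $h(z)dz$. For continuous compactly supported $h$, this holds because the mixture gives the integer $l$ the mass
$$\frac{\mathbb E\,h(\mathrm{Beta}(l+1,m-l+1))}{m+1}=\frac{h(l/m)+o(1)}m$$
uniformly in $l$. The general case follows by approximation in $L^1$. This proves (26).

**Step 3: coupling.** A random walk whose step law has an absolutely continuous part satisfies $d_{TV}(\Sigma_j+v,\Sigma_j)\to0$ for every $v$ [T, Chapter 3]. The convergence is locally uniform in $v$, because the distance is nonincreasing in $j$, the singular part of the law of $\Sigma_j$ has mass tending to 0, and translation is continuous in $L^1$.

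By (26), we can therefore choose $j$ such that $d_{TV}(M_j^m,M_j^n)\le\varepsilon$ for all large $n$ and all $m\in(n,Rn]$. Choose $\eta>0$ with $\mathbb P(M_j^n>\eta n)\ge1-\varepsilon$ for large $n$.

With probability at least $1-3\varepsilon$, the processes started from $n$ and $n'$ can then be coupled to pass through a common state above $\eta n$ and to make the same collisions afterwards. If $k_n=o(n)$, then by (25) the probability that an earlier collision has size at most $k_n$ tends to 0.

All these bounds are uniform in $n'$. Let $n'\to\infty$, using [GIMM, Theorem 2.1], then $n\to\infty$, and then $\varepsilon\to0$. This proves sufficiency.

**Step 4: necessity.** Suppose that $k_n\ge cn$ along a subsequence, with $0<c\le1$. We always have $\sum_{k\le k_n}(k-1)X_{n,k}<n$.

By Step 1, for a suitable $R$ the process started from $n'>4n$ visits $(4n,Rn]$ with probability at least $1/2$. Choose $[x_0,x_1]\subset(0,c/(2R))$ of positive $\nu$-mass, and $j$ with $(1-x_0)^j<1/(2R)$. With a fixed positive probability, the next $j$ points all have $x\in[x_0,x_1]$.

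On that event, with probability tending to 1, each of these points merges at most $cn$ blocks, and together they bring the number of blocks below $n$. So $\sum_{k\le k_n}(k-1)X_{n',k}\ge3n$ with probability bounded below, uniformly in $n'$. The same then holds for $(X_{\infty,k})$, and the total variation distance does not tend to 0. ∎
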